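# A Bulk Invariant for Topological Gyromorphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has found corner modes in gyromorphs, disordered media whose rotational symmetry holds only on average. The available diagnostics either restore the symmetry artificially or count the corner modes themselves. We show that the phase of one sparse determinant, evaluated on a bulk patch of a single unsymmetrized sample, identifies the topological phase. For gapped ergodic ensembles with chiral symmetry, we prove that average $C_nM$ symmetry quantizes this phase to $0$ or $\pi$ in the large-patch limit, throughout any phase that admits gapped edges. We also prove that it fixes the parity of the number of corner modes. For independent disorder, the probability of a wrong diagnosis decays exponentially with the patch area. Finally, we construct nontrivial phases for every even $n$ and exclude them for odd $n$.

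*Introduction* – A solid without a lattice can still be symmetric in a statistical sense. No rotation maps the sample onto itself, but every local arrangement of atoms occurs as often as its rotated copies. Gyromorphs realize this situation with a discrete rotation group of arbitrary order [1].

Gómez Paz *et al.* recently placed the model of Ref. [3] on an eightfold gyromorph and found numerically a higher-order topological insulator with eight corner modes [2]. They combined three diagnostics, none of which is an established bulk invariant of the actual sample. Their symmetry indicators use an effective Hamiltonian at empirically selected momenta. Their spectral localizer detects corner modes whether or not the bulk enforces them. Their scattering invariant requires rebuilding the sample from rotated copies of one slice. The model also requires the rotation order $n$ to be a multiple of four.

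Other approaches meet the same obstacle. Amorphous phases have been diagnosed by restoring the symmetry [4], and symmetric approximants make this replacement systematic [5]. The localizer has now been extended to rotations, starting from a symmetry of the Hamiltonian itself [6]. The classification of disordered crystalline phases defines its bulk invariants through the boundary [7], while the rigorous higher-order bulk-boundary correspondence of Ref. [8] concerns crystals. Average symmetries are known to protect boundary states [9] and to quantize changes in polarization and magnetoelectric response [10]. The latter result needs a path of Hamiltonians and makes no statement about corners.

In this work we give a bulk invariant that needs no symmetrization, momentum, boundary or reference path, and we prove its bulk-corner correspondence. We build on two ideas from clean systems. Kawabata, Sato and Shiozaki related corner modes of fourfold crystals to a quantized Wess-Zumino term of the Bloch Hamiltonian [11]. Kawabata, Shiozaki and Ryu identified that term as the angle in a gauge-field response [12]. We show that the flux response survives on an arbitrary point set, where it measures the mean of a height function. This function controls both self-averaging and the corner modes.

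*Gyromorph tight-binding ensembles* – We consider Hamiltonians with exact chiral symmetry $\mathcal S$,

$$
\mathcal H=\begin{pmatrix}0&A^\dagger\\ A&0\end{pmatrix},\qquad \mathcal S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\tag{1}
$$

Each site $\mathbf r_j$ has $q$ orbitals of each chirality, and each unit disk contains at most $N_0$ sites. We choose units in which the blocks obey $\|A_{jk}\|\le1$ and vanish for $r_{jk}=|\mathbf r_j-\mathbf r_k|>1$. We call $A$ *gapped* if $G=A^{-1}$ exists and $\|G\|\le1/\Delta$. The positive constants $C,c,\ell_0$ depend on such fixed parameters, but not on the realization, position or patch size.

An *ensemble* is a probability distribution of sites and matrix elements with two properties:

1. It is invariant and ergodic under translations of the plane, and its members share a gap $\Delta$.
2. It is invariant under $C_nM$, a rotation by $2\pi/n$ combined with an on-site unitary that anticommutes with $\mathcal S$.

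This is how we model an infinite gyromorph. No individual realization needs to have any spatial symmetry. In Ref. [2], $\mathcal S=\sigma_x$ and the on-site unitary is $\sigma_ze^{-i\pi\tau_z/n}$. In general, $C_nM$ rotates the sites and sends $A\to u_1A^\dagger u_2$, with $u_{1,2}$ on-site unitaries.

*Flux invariant* – We spread one flux quantum over a disk of radius $\ell$ centered at $\mathbf x$. In polar coordinates $(r,\varphi)$ about $\mathbf x$, the vector potential is $\mathbf a=\min(r^2/\ell^2,1)\nabla\varphi$. With bonds drawn as straight segments, define

$$
A[\mathbf a]_{jk}=e^{i\int_{\mathbf r_k}^{\mathbf r_j}\mathbf a\cdot d\mathbf l}A_{jk},\qquad A^\Phi=e^{-i\varphi}A[\mathbf a]\,e^{i\varphi}.\tag{2}
$$

Then $A^\Phi$ equals $A$ on every bond that misses the disk. Let $\Pi$ project onto the sites within $2\ell$ of $\mathbf x$. Our diagnostic is

$$
z_\ell=\det\left(\Pi A^\dagger A^\Phi\,\Pi\right),\qquad \theta_\ell=\arg z_\ell,\tag{3}
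$$

with the determinant taken on the range of $\Pi$. This matrix is finite and sparse, and it involves only sites within $2\ell+1$ of $\mathbf x$.

To interpret $\theta_\ell$, we extend Kitaev's flow of a unitary matrix [13] to invertible $A$. The flow from $k$ to $j$ is

$$
J_{jk}=\operatorname{Re}\operatorname{tr}\left(A_{jk}G_{kj}-A_{kj}G_{jk}\right).\tag{4}
$$

It is conserved, $\sum_kJ_{jk}=0$, because $AG=GA=1$. It therefore has a piecewise constant *height* $h(\mathbf r)$, with $\mathbf J=(\partial_yh,-\partial_xh)$. Crossing the bond $k\to j$ from its right to its left raises $h$ by $J_{jk}$.

The flow fixes $h$ up to a real constant. In Appendix B we prove that, for every gapped $A$, this constant can be chosen so that

$$
\theta_\ell(\mathbf x)=2\pi\langle h\rangle_{\mathbf x,\ell}+O(1/\ell)\pmod{2\pi}\tag{5}
$$

uniformly in $\mathbf x$, for $\ell\ge\ell_0$. The brackets denote the area average over the flux disk. We always use this choice, which is unique up to adding an integer. For example, a ring with one-way counterclockwise hopping has $h=1$ inside and $h=0$ outside, and Eq. (5) gives its Aharonov-Bohm phase.

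We call an ensemble *flat* if $h$ is almost surely a bounded function. Flatness holds whenever edges in two non-parallel directions are gapped (Appendix D), so it is automatic for a higher-order insulator.

**Theorem 1.** *In a flat ensemble, for almost every realization and every center,*

$$
\lim_{\ell\to\infty}e^{i\theta_\ell}=\nu\in\{+1,-1\},\tag{6}
$$

*and $\nu$ is not random. Flatness and $\nu$ are preserved along any path of ensembles on the same sites that keeps the bulk gap and whose matrix elements vary continuously, uniformly over the bonds.*

The edge gap may close along such a path, so $\nu$ is an intrinsic invariant. The theorem allows arbitrary ergodic correlations, including the long-range order that produces Bragg peaks. For independent disorder we also obtain a rate.

**Theorem 2.** *Attach independent random variables to a fixed point set of bounded density. Suppose the sites and matrix elements near any point depend only on the variables within a fixed distance, every outcome has gap $\Delta$, and the distribution is invariant under $C_nM$ about $\mathbf x$. Then there is a sign $\nu$ such that, for $\ell\ge\ell_0$ and $\epsilon>0$,*

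$$
\operatorname{Prob}\left(|e^{i\theta_\ell(\mathbf x)}-\nu|>\epsilon\right)\le Ce^{-c\epsilon^2\ell^2}.\tag{7}
$$

Thus $\operatorname{sgn}\operatorname{Re}z_\ell$ is wrong with probability at most $Ce^{-c\ell^2}$. This result needs neither flatness nor translation invariance. Both theorems are proved in Appendix C.

*Bulk-corner correspondence* – A *termination* with outer normal $\mathbf e$ assigns to each realization and offset $s$ an operator $A^{\mathbf e,s}$ of the kind in Eq. (1). Its sites lie in $\mathbf r\cdot\mathbf e<s$, it agrees with $A$ beyond a fixed depth, and it moves with the realization under translations. We call it gapped if, almost surely, it has a fixed gap for all $s$. The simplest termination is the *plain cut*, which discards the exterior sites.

Set the height of $A^{\mathbf e,s}$ to zero in the vacuum. Deep inside the sample it approaches one of the bulk heights, whose spatial mean we call $W$. A *corner* is a wedge that agrees with the termination of the nearer edge, except in a bounded region at the tip where it is arbitrary. Its chiral charge is $Q=\dim\ker A-\dim\ker A^\dagger$. For gapped edges $\alpha$, numbered counterclockwise, Appendix D proves

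$$
e^{2\pi iW_\alpha}=\nu,\qquad Q_{\alpha,\alpha+1}=W_\alpha-W_{\alpha+1}.\tag{8}
$$

The first identity parallels the surface theorem for polarization [14]. The second is a disordered counterpart of predicting corner modes from edge winding numbers [15].

We call a termination *uniform* if $W$ is not random. This excludes, for instance, a stack of chains with alternating winding numbers, where $W$ depends on the position of the cut. Uniformity holds if translations along the edge are ergodic. It also holds for a gapped plain cut whenever no three sites are collinear.

**Theorem 3.** *Consider a convex polygon whose set of outer normals is invariant under rotation by $2\pi/n$. Suppose its terminations are gapped and uniform, and that their joint distribution with the bulk is invariant under $C_nM$. Then the total charge $Q$ of the corners between any edge and the edge with the rotated normal satisfies, almost surely,*

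$$
(-1)^Q=\nu.\tag{9}
$$

Indeed, $A\to u_1A^\dagger u_2$ reverses the flow, so the two edges have $W$ and $-W$. Equation (8) then telescopes to $Q=2W$.

For a regular $n$-gon with $\nu=-1$, every corner therefore binds an odd number of exponentially localized zero modes. In a finite sample they give at least $n$ states whose energies are exponentially small in the side length.

The same argument excludes odd $n$. Applying the rotation $n$ times gives $W=-W$, so $Q=0$ and $\nu=1$. A rotation that commutes with $\mathcal S$ preserves $W$ and also gives $Q=0$.

*Topological gyromorphs of any even order* – Consider two layers, $\mathcal H=\sigma_z\otimes K+V\sigma_y\otimes m$, as in Refs. [2,3]. Here $A=K-iVm$. If the bulk gap stays open as $V\to0$, the ensemble is flat and

$$
\nu=(-1)^{\mathrm{Ch}(K)},\tag{10}
$$

where $\mathrm{Ch}(K)$ is the Chern number of one layer (Appendix E). That clean Chern insulators can have a nontrivial Wess-Zumino term was noted in Ref. [11].

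To obtain a model whose gaps can be proved, write $p_+=p_x+ip_y$ and take

$$
K(\mathbf p)=(1-2e^{-p^2})\tau_z+e^{-p^2}(p_x\tau_x+p_y\tau_y),\tag{11}
$$

$$
m(\mathbf p)=e^{-p^2}\times\begin{cases}\tau_0\operatorname{Re}p_+^{n/2},& n/2\text{ even},\\[2pt] \tau_x\operatorname{Im}p_+^{n/2-1}+\tau_y\operatorname{Re}p_+^{n/2-1},& n/2\text{ odd}.\end{cases}\tag{12}
$$

In the second line the orbitals supply one unit of angular momentum, which removes the restriction to multiples of four. Let $b(\mathbf r)$ be the convolution kernel of $K-iVm-\tau_z$, and let $b_R$ be its restriction to $r<R$. On a point set with Voronoi cells $\Omega_j$, set

$$
A_{jk}=\tau_z\delta_{jk}+\frac{1}{\sqrt{|\Omega_j||\Omega_k|}}\int_{\Omega_j}\!d\mathbf r\int_{\Omega_k}\!d\mathbf r'\;b_R(\mathbf r-\mathbf r').\tag{13}
$$

**Theorem 4.** *Let $n$ be even. Fix finitely many edge normals at angles $\beta$ with $\cos(n\beta/2)\neq0$. There are $V,R,\varepsilon>0$ with the following property. Take any translation-invariant, ergodic, $C_n$-invariant distribution of point sets with a positive minimum spacing, a site within $\varepsilon$ of every point, and no three sites collinear. Then Eq. (13) defines a class BDI ensemble with $\nu=-1$, and its plain cuts along the chosen edges are gapped and uniform.*

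Any point set with bounded holes meets the condition on $\varepsilon$ after rescaling, so the positional disorder need not be weak. For $n\ge4$, the angles $\beta\in(2\pi/n)\mathbb Z$ give a regular $n$-gon with a zero mode at every corner. Appendix E proves the theorem and exhibits point sets with $n$-fold Bragg peaks that satisfy its hypotheses.

*Conclusions* – A single determinant identifies higher-order phases protected by chiral symmetry and average $C_nM$ symmetry. Its phase is quantized on one unsymmetrized sample in the large-patch limit, survives edge transitions, and fixes the parity of the corner modes. Nontrivial phases with uniform gapped edges exist exactly for even $n$, including the orders $n=2,6,10,\dots$ that lie outside the construction of Ref. [2].

The proofs require a spectral gap and exact chiral symmetry, so mobility gaps and class D remain open. That numerically optimized gyromorphs have an ergodic infinite-size limit is a modeling assumption. We have not proved that the parameters used in Ref. [2] give a gap, and we report no numerical calculations. Evaluating Eq. (3) on those samples, and on photonic gyromorphs, is a natural next step.

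# End Matter

## Appendix A: Locality of flows and heights

We use four estimates for gapped operators.

**(A1)** *The inverses $G$ and $(A^\dagger A)^{-1}$ have blocks bounded by $Ce^{-cr_{jk}}$.*

This is the Combes-Thomas argument [16]. Conjugating $A$ or $A^\dagger A$ by $e^{c\,\mathbf e\cdot\mathbf r}$, for any unit vector $\mathbf e$, changes it by $O(c)$ in norm. For small $c$ the conjugated inverse is therefore bounded. In particular $|J_{jk}|\le C$, and $h$ varies by at most $C$ over a unit distance.

**(A2)** *If $A$ and $A'$ coincide within distance $d$ of $\mathbf r_k$, then $\|G_{jk}-G'_{jk}\|\le Ce^{-cd}$ on their common sites.*

Truncate the $k$th column of $G$ at radius $d-2$. By (A1), $A'$ maps the result to the $k$th column of the identity, up to an error $Ce^{-cd}$. Now apply $G'$. The two flows near $\mathbf r_k$ consequently also differ by at most $Ce^{-cd}$.

**(A3)** *A conserved flow bounded by $\epsilon e^{-c|\mathbf r_j-\mathbf y|}$ has a height bounded by $C\epsilon e^{-c|\mathbf r-\mathbf y|}$.*

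Along each ray from $\mathbf y$, the height converges with an exponential tail. Its variation around a large circle tends to zero, so all rays have the same limit. Subtract that limit.

**(A4)** *If $\|A_{jk}-A'_{jk}\|\le\epsilon\le c$ for all $j,k$, then $h'-h$ is a constant plus $O(\epsilon)$, uniformly in the plane.*

The straight path from $A$ to $A'$ has gap $\Delta/2$. Along it, write the derivative of $J$ as a sum of contributions from varying one block $A_{ll'}$ at a time. Each contribution is conserved, being the derivative of a conserved flow. By (A1) and $\delta G=-G\,\delta A\,G$, it is bounded by $C\epsilon e^{-cr_{jl}}$. Apply (A3), sum over the blocks, and integrate along the path.

## Appendix B: Flux response

### 1. Reduction to a finite patch

Since $|\mathbf a|\le1/\ell$, the operators $A[\mathbf a]$ and $A^\Phi$ have gap $\Delta/2$ for $\ell\ge\ell_0$. The difference $A^\Phi-A$ has finite rank, so

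$$
D_\ell=\det(GA^\Phi)
$$

is defined and nonzero. Let $L=A^\dagger A$, $L_\Pi=\Pi L\Pi$ and $Y=A^\dagger(A^\Phi-A)$. We have $L_\Pi\ge\Delta^2$ on the range of $\Pi$. Also $Y=\Pi_0Y\Pi_0$, where $\Pi_0$ projects onto radius $\ell+2$. Thus

$$
D_\ell=\det(1+\Pi_0L^{-1}Y),\qquad \frac{z_\ell}{\det L_\Pi}=\det(1+\Pi_0L_\Pi^{-1}Y).
$$

By (A1), the difference

$$
\Pi_0(L_\Pi^{-1}-L^{-1})\Pi_0=\Pi_0L^{-1}(1-\Pi)LL_\Pi^{-1}\Pi_0
$$

has norm at most $Ce^{-c\ell}$, and its rank is $O(\ell^2)$. The operator $1+L^{-1}Y=GA^\Phi$ is block triangular with respect to $\Pi_0$. Its $\Pi_0$ block therefore has the uniformly bounded inverse $\Pi_0(A^\Phi)^{-1}A\Pi_0$. The ratio of the two determinants is then $1+O(\ell^2e^{-c\ell})$. As $\det L_\Pi>0$,

$$
\theta_\ell=\arg D_\ell+O(e^{-c\ell}).\tag{B1}
$$

### 2. Proof of Eq. (5)

Let $\mathbf v$ be a compactly supported Lipschitz vector field with bond integrals $v_{jk}$. Jacobi's formula and integration by parts give

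$$
\frac{d}{dt}\arg\det\big(GA[t\mathbf v]\big)\Big|_{t=0}=\sum_{j<k}v_{jk}J_{jk}=\int h\,\operatorname{curl}\mathbf v\;d\mathbf r.\tag{B2}
$$

Now take two flux disks with arbitrary centers and radii $\ell'\ge\ell\ge\ell_0$. Far from both, $e^{i(\varphi'-\varphi)}$ has no winding, so it equals $e^{i\xi}$ with $\xi$ smooth. Extend $\xi$ smoothly to the plane. The field $\mathbf v=\mathbf a'-\mathbf a-\nabla\xi$ then has compact support. For $0\le t\le1$, consider

$$
A_t=A^\Phi[t\mathbf v]=e^{-i(\varphi+t\xi)}A\big[(1-t)\mathbf a+t\mathbf a'\big]e^{i(\varphi+t\xi)}.
$$

The blocks of the middle factor lie within $1/\ell$ of those of $A$. Hence $A_t$ is gapped. The flow is gauge invariant, so by (A4) the height of $A_t$ is $h+O(1/\ell)$, up to a constant.

The endpoint $A_1$ differs from $A^{\Phi'}$ by a gauge transformation on finitely many sites, which leaves $\det(GA_1)$ unchanged. The curl of $\mathbf v$ is the difference of the two uniform magnetic fields. Its integral is zero, and the integral of its modulus is at most $4\pi$. Applying Eq. (B2) to $A_t$, integrating over $t$ and using Eq. (B1), we obtain

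$$
\theta_{\ell'}(\mathbf x')-\theta_\ell(\mathbf x)=2\pi\langle h\rangle_{\mathbf x',\ell'}-2\pi\langle h\rangle_{\mathbf x,\ell}+O(1/\ell)\pmod{2\pi}.
$$

The error is independent of the centers and of $\ell'$. Therefore $\theta_\ell-2\pi\langle h\rangle_{\mathbf x,\ell}$ converges on the circle to a limit independent of $\mathbf x$, with error $O(1/\ell)$. Absorbing that limit into $h$ proves Eq. (5). The proof uses no lower bound on the density of sites, so it also applies to gapped half-planes.

## Appendix C: Quantization and self-averaging

### 1. Proof of Theorem 1

The field $h-\sup h$ is independent of the additive constant in $h$, so it is stationary. Its oscillation is finite and translation invariant, and hence is not random. Wiener's ergodic theorem [17] states that disk averages of an integrable stationary field converge almost surely. Thus $\langle h\rangle_{\mathbf x,\ell}\to\bar h$. The limit is independent of $\mathbf x$ because $h$ is bounded.

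By Eq. (5), $e^{i\theta_\ell}\to e^{2\pi i\bar h}$. This limit is translation invariant, so by ergodicity it equals a constant $\nu$.

The substitution (2) commutes with taking adjoints, with on-site unitaries, and with rotations about the disk center. Hence $C_nM$ sends $D_\ell$ to $\det[(A^\Phi G)^\dagger]=D_\ell^*$. The two have the same distribution, so $\nu=\nu^*=\pm1$.

Along a path $A_s$, flatness is preserved by repeated use of (A4). If the blocks of $A_s$ and $A_{s'}$ differ by at most $\epsilon$, then (A4) and Eq. (5) give

$$
|\nu_s-\nu_{s'}|\le\big|e^{i\theta_\ell(s)}-e^{i\theta_\ell(s')}\big|+C(\epsilon+1/\ell).
$$

Let $s'\to s$ along a sequence at fixed $\ell$, and then let $\ell\to\infty$. This shows that $\nu_s$ is continuous and therefore constant. ∎

### 2. Proof of Theorem 2

Changing one variable, located at $\mathbf y$, turns $A$ into an operator $A'$ that differs from it only near $\mathbf y$. If the site sets differ, add decoupled sites with $A_{jj}=1$ to each. This changes neither $J$ nor $D_\ell$.

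Define $F_t=\det\big(A[t\mathbf a]^{-1}A'[t\mathbf a]\big)$. Gauge invariance and multiplicativity give $D'_\ell/D_\ell=F_1/F_0$. As in Eq. (B2),

$$
\partial_t\arg F_t=\sum_{j<k}a_{jk}\,(J'_t-J_t)_{jk}=\int\delta h_t\,\operatorname{curl}\mathbf a\;d\mathbf r.
$$

Here $\delta h_t$ is the height of $J'_t-J_t$, which by (A2) and (A3) can be chosen exponentially localized at $\mathbf y$. The curl equals $2/\ell^2$ in the disk and vanishes outside. So $f_\ell=D_\ell/|D_\ell|$ changes by at most $g_{\mathbf y}=C\ell^{-2}e^{-cd}$, where $d$ is the distance from $\mathbf y$ to the disk. It follows that $\sum g_{\mathbf y}^2\le C/\ell^2$.

McDiarmid's inequality [18] bounds the probability that a real function with these differences deviates from its mean by $\epsilon$ by $2\exp(-2\epsilon^2/\sum g_{\mathbf y}^2)$. By (A2), $f_\ell$ is a uniform limit of functions of finitely many variables, so the inequality applies to its real and imaginary parts:

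$$
\operatorname{Prob}\left(|f_\ell-\mathbb Ef_\ell|>\epsilon\right)\le4e^{-c\epsilon^2\ell^2}.
$$

The variance $1-|\mathbb Ef_\ell|^2$ is therefore at most $C/\ell^2$. The mean is real by symmetry and continuous in $\ell$. It thus has a fixed sign $\nu$ for $\ell\ge\ell_0$, and $|\mathbb Ef_\ell-\nu|\le C/\ell^2$. With Eq. (B1), this proves Eq. (7) for $\epsilon>1/\ell$. For smaller $\epsilon$ the bound is trivial once $C$ is large enough. ∎

## Appendix D: Edges and corners

### 1. Height at a gapped edge

Let $h^{\mathbf e,s}$ be the height of $A^{\mathbf e,s}$ that vanishes in the vacuum. Disks far outside the sample have $\theta_\ell=0$, so this normalization satisfies Eq. (5).

By (A2), the edge and bulk flows differ by at most $Ce^{-cd}$ at depth $d$. Integrating along normals gives

$$
h^{\mathbf e,s}-h=\kappa_{\mathbf e,s}+O(e^{-cd}),\qquad d\ge0.\tag{D1}
$$

The constant is the same on every normal, because the flow difference across a segment joining two normals tends to zero with depth.

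A disk of radius $\ell$ far inside the sample gives the same $z_\ell$ for both operators. Applying Eq. (5) to each and taking $\ell\to\infty$ shows that $\kappa_{\mathbf e,s}$ is an integer.

Within unit depth we have $|h^{\mathbf e,s}|\le C$, so Eq. (D1) gives $|h+\kappa_{\mathbf e,s}|\le C$ there. Since $s$ is arbitrary, $h$ varies by at most $C$ on every unit strip parallel to the edge. With two non-parallel gapped directions, any two points lie in a pair of intersecting strips. Hence $h$ is bounded and the ensemble is flat.

By definition $W=\bar h+\kappa_{\mathbf e,s}$, so $e^{2\pi iW}=\nu$. This is the first identity in Eq. (8).

### 2. Corner charge

Place the tip of the wedge at the origin and write $A$ for the wedge operator. There is a $c_1>0$ such that, for large $|\mathbf r_k|$, $A$ agrees with the nearer termination within $2c_1|\mathbf r_k|$ of $\mathbf r_k$. Let the $k$th column of $\tilde G$ be that of the inverse of this termination, truncated at radius $c_1|\mathbf r_k|$. Set the finitely many remaining columns to zero.

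Truncation errors are controlled by (A1). Near the bisector, the two inverses agree up to the error in (A2). Therefore

$$
\|(1-\tilde GA)_{jk}\|+\|(1-A\tilde G)_{jk}\|\le Ce^{-c(|\mathbf r_j|+|\mathbf r_k|)}.
$$

A zero mode obeys $\psi=(1-\tilde GA)\psi$, so it is exponentially localized. The same holds for zero modes of $A^\dagger$. Both remainders are trace class, and the trace formula for the Fredholm index gives

$$
Q=\operatorname{Tr}(1-\tilde GA)-\operatorname{Tr}(1-A\tilde G)=\sum_j\sum_k\tilde J_{jk},
$$

where $\tilde J$ is Eq. (4) evaluated with $\tilde G$.

By antisymmetry, the sum over $|\mathbf r_j|<\rho$ is the inward flow through the circle of radius $\rho$. On each side of the bisector, this flow equals that of the corresponding termination up to $O(\rho e^{-c\rho})$. Let $\mathbf y$ be a point of the circle next to the bisector inside the wedge. Both edge heights vanish in the vacuum, so the inward flow is $h^\alpha(\mathbf y)-h^{\alpha+1}(\mathbf y)+o(1)$. Equation (D1) now gives $Q=\kappa_\alpha-\kappa_{\alpha+1}=W_\alpha-W_{\alpha+1}$, the second identity in Eq. (8).

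### 3. Uniform terminations

The number $W$ is invariant under translations along the edge. If these are ergodic, $W$ is not random.

For a plain cut with no three sites collinear, the line $\mathbf r\cdot\mathbf e=s$ contains a closed site-free segment of any length $\lambda$. For $s'$ close enough to $s$, the two cuts coincide throughout the perpendicular strip through that segment. At depth $d$ on the axis of the strip, (A2) bounds the difference of their flows by $Ce^{-c\max(\lambda,d)}$. Summing along the axis gives

$$
|\kappa_{\mathbf e,s}-\kappa_{\mathbf e,s'}|\le C\lambda e^{-c\lambda}<1
$$

for large $\lambda$. The integer $\kappa_{\mathbf e,s}$ is thus locally constant in $s$, and hence constant. So $W$ is invariant under all translations and, by ergodicity, is not random.

## Appendix E: Properties of the model

### 1. Decoupled layers

At $V=0$ the operator $A$ is Hermitian. Then $J=0$, the ensemble is flat, and $D_\ell$ is real. Its sign follows from the spectral-flow form of Laughlin's argument [19].

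Along the straight path from $A$ to $A^\Phi$, the determinant relative to $A$ changes sign with each eigenvalue that crosses zero. Up to sign, the net number of crossings is the relative index $\operatorname{ind}(P^\Phi,P)$ of the negative spectral projectors [20].

The path $A[t\mathbf a]$ is gapped, and it differs from $A$ by compact operators because $\mathbf a$ vanishes at infinity. It therefore contributes no relative index. With $U=e^{i\varphi}$, additivity gives

$$
\operatorname{ind}(P^\Phi,P)=\operatorname{ind}(U^\dagger PU,P)=\pm\operatorname{Ind}(PUP).
$$

The Fredholm index $\operatorname{Ind}(PUP)$ is the Chern number [21]. This proves Eq. (10) at $V=0$, and Theorem 1 extends it along gapped paths.

### 2. Symmetries

Rotate $\mathbf p$ by $\beta$ and the orbitals by $e^{-i\beta\tau_z/2}$. This leaves $K$ invariant. It multiplies both $p_+^{n/2}$ and $p_+^{n/2-1}(\tau_x+i\tau_y)$ by $e^{in\beta/2}$. For $\beta=2\pi/n$ it therefore sends $m\to-m$, which conjugation by $M=\sigma_z$ compensates.

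In both cases of Eq. (12),

$$
\tau_xK(-\mathbf p)^*\tau_x=-K(\mathbf p),\qquad \tau_xm(-\mathbf p)^*\tau_x=m(\mathbf p).
$$

So $\mathcal H$ has a particle-hole symmetry that squares to $+1$ and commutes with $\mathcal S=\sigma_x$, which places it in class BDI. The radial cutoff and the Voronoi construction preserve these properties. They also commute with translations and rotations of the point set.

### 3. Edge gap in the continuum

The symbol $K$ is uniformly invertible, and so is $K-iVm$ for small $V$. Rotate coordinates so that the edge normal is along $x$. Let $T(p_y)$ be $K(p_x,p_y)$ compressed to the half-line. This family is self-adjoint and norm continuous, and it tends to $\tau_z$ as $|p_y|\to\infty$.

We use two facts about Wiener-Hopf operators whose symbols are a constant plus a Schwartz function [22]. An everywhere invertible symbol gives a Fredholm operator. If that symbol is scalar with winding number $w$, then the kernel and cokernel have dimensions $|w|$ and $0$, in some order.

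The anticommutator $\{T,\tau_y\}$ is the compression of $2p_ye^{-p^2}$. For $p_y\ne0$, its expectation value is nonzero in every nonzero state. Hence $T(p_y)$ has no kernel and is invertible.

At $p_y=0$, $T$ is off-diagonal in the eigenbasis of $\tau_y$. Its scalar symbols, $1-2e^{-p_x^2}\pm ip_xe^{-p_x^2}$, wind once. So $T(0)$ has exactly one zero mode $\psi$, which is an eigenvector of $\tau_y$. The rotation rule above gives

$$
\langle\psi|m|\psi\rangle=\pm\cos\frac{n\beta}{2}\int p_x^{\,\mu}\,e^{-p_x^2}\,|\hat\psi(p_x)|^2\,dp_x\ne0,\tag{E1}
$$

where $\mu$ is whichever of $n/2$ and $n/2-1$ is even.

For small $V$, the compression of $K-iVm$ is Fredholm of index zero. Suppose it had normalized zero modes $\psi_i$ at nonzero $V_i\to0$. Then $\|T\psi_i\|\to0$, which forces $p_y\to0$ and $\psi_i\to\psi$ up to phases. Taking the expectation value of the zero-mode equation, the imaginary part gives $\langle\psi_i|m|\psi_i\rangle=0$. This contradicts Eq. (E1).

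The compression is therefore invertible at every $p_y$ for small $V\neq0$. By continuity and the limit at large $|p_y|$, its inverse is bounded uniformly in $p_y$. Fix one such $V$ for all the chosen normals.

### 4. Transfer to the point set

Let $E$ be the plane or one of the chosen half-planes, with indicator $\chi_E$. Let the isometry $I$ map each site in $E$ to the normalized indicator of its cell. On $L^2(\mathbb R^2)\otimes\mathbb C^2$, compare

$$
T_E=\tau_z+\chi_Eb\chi_E,\qquad T'_E=\tau_z+II^\dagger b_RII^\dagger.
$$

The first operator is invertible by the previous subsection. The second is the direct sum of $\tau_z$ and the restriction of Eq. (13) to $E$.

The cells are convex with diameter at most $2\varepsilon$. By the Poincaré inequality [23], replacing a function $f$ by its cell averages changes it by at most $(2\varepsilon/\pi)\|\nabla f\|$. The retained cells differ from $E$ only within $\varepsilon$ of the edge. By the one-dimensional Sobolev inequality, the norm of $f$ on that strip is at most $C\sqrt\varepsilon\,\|f\|_{H^1}$. Both $b$ and $b^\dagger$ are bounded from $L^2$ to $H^1$, so

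$$
\|T_E-T'_E\|\le C\sqrt\varepsilon+\int_{r>R}\|b(\mathbf r)\|\,d\mathbf r,\tag{E2}
$$

with $C$ independent of the point set and the offset. For large $R$ and small $\varepsilon$, all the chosen cuts are therefore gapped. The bulk is also gapped for all couplings between $0$ and $V$. The cuts are uniform by Appendix D.3.

It remains to find the Chern number at $V=0$. The unit vector defined by Eq. (11) covers the sphere once, since it reaches the south pole only at $\mathbf p=0$, where it is regular. The continuum negative projector $P_c$ thus has $\operatorname{Ind}(P_cUP_c)=\pm1$ [21].

Replace $U$ by $U'$, which equals $e^{i\varphi(\mathbf r_j)}$ on $\Omega_j$. We can write $U'=Ue^{i\eta}$ with $\eta$ bounded and vanishing at infinity. Since $P_c$ is a constant matrix plus a decaying function of $\mathbf p$, its commutator with $Ue^{it\eta}$ is compact for $0\le t\le1$. The index is therefore unchanged.

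By Eq. (E2) and norm stability of the index, we may also replace $P_c$ by the negative projector of $T'_{\mathbb R^2}=A\oplus\tau_z$. The operator $U'$ respects this direct sum and commutes with $\tau_z$, so the second summand contributes zero. Hence $\mathrm{Ch}(A)=\pm1$, and Eq. (10) gives $\nu=-1$. This proves Theorem 4. ∎

### 5. Point sets with Bragg peaks

Start from saturated random sequential adsorption of disks [24]. This point set has a minimum spacing and bounded holes. It is isotropic and mixing, being an equivariant function of a Poisson process. Choose $n$ wave vectors $\pm\mathbf k_1,\dots,\pm\mathbf k_{n/2}$ equally spaced on a circle, and displace each site by

$$
\mathbf r\mapsto\mathbf r+\delta\sum_{i=1}^{n/2}\mathbf k_i\sin(\mathbf k_i\cdot\mathbf r+\gamma_i).
$$

Draw $(\gamma_i)$ independently of the sites, uniformly from the closure of $\{(\mathbf k_i\cdot\mathbf y)_i\bmod2\pi:\mathbf y\in\mathbb R^2\}$.

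The resulting distribution is invariant under translations and $C_n$. It is ergodic, because the product of a mixing system and an ergodic one is ergodic. For small $\delta$ the map is a bi-Lipschitz diffeomorphism, so the spacing and hole conditions persist. Collinear triples have probability zero, since the sites are images of a subset of Poisson points. Finally, the density acquires Fourier components of order $\delta$ at $\pm\mathbf k_i$. These give the ring of $n$ Bragg peaks that characterizes a gyromorph.
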